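\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newtheorem{theo}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}

\begin{document}

\title[Leafwise intersections and the contact condition]{Leafwise
intersections and the contact condition: counterexamples in all
dimensions and a corrected existence theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dragnev asserts that a Hamiltonian map has a leafwise
intersection on a $k$-contact submanifold $N\subset\R^{2n}$ if its energy
is below the Floer--Hofer capacity of $N$. We show that this holds only
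for $k=n$. It fails already in $\R^4$, and for $n\ge3$, $k<n$ it fails
with any positive multiple of the capacity. We identify a cohomological
obstruction and prove the theorem, with the spectral norm in place of the
energy, when the obstruction vanishes. We also recover Dragnev's
application to harmonic oscillators.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed connected coisotropic submanifold of codimension $k$
in $(\R^{2n}=\C^n,\omega_0=d\lambda)$, where
$\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$. The kernel of $\omega_0|_N$ is
tangent to a $k$-dimensional foliation, whose leaf through $x$ we write as
$\mathcal L_xN$. Throughout, $\phi$ is the time-one map of a compactly
supported Hamiltonian. The following question goes back to J.~Moser,
\cite{M}.

\begin{prob}
When does $\phi$ have a leafwise intersection on $N$, that is, a point
$x\in N$ with $\phi(x)\in\mathcal L_xN$?
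\end{prob}

We consider it for the submanifolds introduced by Ph.~Bolle, \cite{B}.

\begin{df}\label{cont}
$N$ is $k$-contact if $\omega_0|_N$ has primitives
$\alpha_1,\dots,\alpha_k$ whose restrictions to $\ker\omega_0|_N$ are
everywhere linearly independent.
\end{df}

Let $E(\phi)$ be the infimum of $\sup K-\inf K$ over the compactly
supported $K$ generating $\phi$, and let $c_{FH}$ be the Floer--Hofer
capacity. The main theorem of D.~Dragnev's paper \cite{D} is the
statement
\begin{equation}\tag{D}
\begin{gathered}
\text{if $N$ is $k$-contact and $E(\phi)<c_{FH}(N)$,}\\
\text{then $\phi$ has a leafwise intersection on $N$.}
\end{gathered}
\end{equation}
Our main result is that (D) is false for every $k<n$.

\begin{theo}\label{A}
Let $1\le k<n$ and $\varepsilon>0$. There are a closed connected
$k$-contact submanifold $N\subset\R^{2n}$ and a map $\phi$ without
leafwise intersections on $N$ such that:
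\begin{enumerate}
\item if $n\ge3$, then $N\cong T^n\times S^{n-k}$ and
$E(\phi)<\varepsilon\,c_{FH}(N)$;
\item if $n=2$, then $N\cong S^1\times S^2$ and
$E(\phi)<(\frac12+\varepsilon)\,c_{FH}(N)$.
\end{enumerate}
\end{theo}

So for $n\ge3$ a smaller constant does not repair (D). A topological
hypothesis does. The forms $\alpha_j-\lambda|_N$ are closed; extend them
to closed forms $\theta_j$ on a tubular neighborhood of $N$.

\begin{df}\label{wind}
The map $\phi$ has no winding along $N$ if each
$\phi_*\theta_j-\theta_j$ is exact on some neighborhood of
$N\cap\phi(N)$.
\end{df}

This holds for every $\phi$ if $N$ is a hypersurface of restricted contact
type. It also holds if $\phi|_N$ is homotopic to the inclusion within the
tubular neighborhood, for instance if it is $C^0$-close to the inclusion.

\begin{theo}\label{B}
Let $N\subset\R^{2n}$ be $k$-contact. If $\phi$ has no winding along $N$
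and $\gamma(\phi)<c_{FH}(N)$, then $\phi$ has a leafwise intersection on
$N$.
\end{theo}

Here $\gamma\le E$ is the spectral norm, see Section~\ref{sh}. The
threshold is optimal, since the displacement energy of a round sphere
equals its capacity. A map displacing $N$ has no winding, so
Theorem~\ref{B} gives $N\cap\phi(N)\ne\emptyset$ whenever
$E(\phi)<c_{FH}(N)$. For $k=n$ the only leaf is $N$, and we obtain:

\begin{cor}
Statement {\rm(D)} holds for the pair $(n,k)$ if and only if $k=n$.
\end{cor}

Moser treated $C^1$-small maps, and F.~Ziltener, \cite{Z2}, extended this
to $C^0$-small flows. After the work \cite{EH} with I.~Ekeland, H.~Hofer,
\cite{H}, solved the problem for hypersurfaces of restricted contact type
and maps of energy at most the Ekeland--Hofer capacity. V.~Ginzburg,
\cite{Gi}, P.~Albers and U.~Frauenfelder, \cite{AF2}, and B.~G\"urel,
\cite{Gu}, went on to other ambient manifolds and to higher codimension,
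keeping the restricted contact condition. J.~Kang, \cite{K1,K2}, dropped
it for Hamiltonians that are constant outside a model neighborhood of $N$
and have norm below the least nonzero area of a closed leafwise geodesic.
In $\R^{2n}$ such maps have no winding. Submanifolds fibered by their
leaves are treated in \cite{Z1,GZ}. The closest negative result is due to
Ginzburg and G\"urel, \cite{GG}: a hypersurface carrying no leafwise
intersections for a sequence of maps whose energy tends to zero. It is
built from plugs, and it is not stable, hence not of contact type.

The gap in \cite{D} is in the bound on the length of the leafwise arc
(Lemma~5 of the arXiv version). Stokes' theorem is applied there to the
strip $\R\times[\frac12,1]$, and the integrals over its two boundary lines
are omitted. We prove Theorem~\ref{B} by following Dragnev's scheme and
using Definition~\ref{wind} to control these terms, with an estimate in
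the spirit of \cite{CF}. The idea of Theorem~\ref{A} is to let $\phi$
reverse the sign of a function that is constant on the leaves. Only the
zero level of this function can then carry leafwise intersections, and we
make $N$ tangent to that level. The real work is to show that $c_{FH}(N)$
is large.

Two questions are left open. We do not know whether $\frac12$ is the best
constant for $n=2$. Also, our $N$ depends on $\varepsilon$, so we do not
decide whether each fixed $N$ has some positive threshold, as asked in
\cite{GG} for stable hypersurfaces.

In \cite[Theorem~2]{D}, statement (D) is applied to perturbations of $n$
independent harmonic oscillators. That application is correct, because for
the level sets involved no winding hypothesis is needed. Put
$I_j=\pi|z_j|^2$.

\begin{theo}\label{C}
Let $N=\{I_1=c_1,\dots,I_{k-1}=c_{k-1},\ \sum_{j\ge k}\nu_jI_j=c\}$, with
all constants positive. Every $\phi$ with
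$$\gamma(\phi)<\min\{c_1,\dots,c_{k-1},\,c/\nu_k,\dots,c/\nu_n\}$$
has a leafwise intersection on $N$.
\end{theo}

Section~\ref{cd} recalls the normal form near $N$. Section~\ref{sh}
reviews $c_{FH}$ and derives lower bounds for it. The three theorems are
proved in Sections \ref{pa}, \ref{pb} and \ref{pc}.

\section{Consequences of the contact condition.}\label{cd}

We define $X_H$ by $\omega_0(X_H,\cdot)=-dH$, so that $I_j$ generates
$z_j\mapsto e^{2\pi it}z_j$. The following is due to Bolle, \cite{B}; see
also \cite[Section~2]{D}.

\begin{lm}\label{bolle}
A $k$-contact submanifold $N$ has a neighborhood $\cU\cong N\times B^k$,
with coordinates $y=(y_1,\dots,y_k)$ on the small ball $B^k$ and
$N=\{y=0\}$, with the following properties. If $\beta_j$ is the pullback
of $\alpha_j$ to $\cU$, then each
$$\lambda_j=\beta_j+\sum_iy_i\beta_i$$
is a primitive of $\omega_0$. The $y_j$ Poisson commute, and
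$\beta_i(X_{y_j})=\delta_{ij}$.
\end{lm}

We may therefore take $\theta_j=\lambda_j-\lambda$ in
Definition~\ref{wind}. We write $\Phi^\eta$, $\eta\in\R^k$, for the joint
flow of the $y_j$. Its orbits in $N$ are the leaves.

\section{Symplectic homology and lower bounds for $c_{FH}$.}\label{sh}

\subsection{Floer homology.}
We use the theory of \cite{FH}, with $\Z_2$ coefficients and the action
$\cA_H(x)=\int x^*\lambda-\int H(t,x)\,dt$. Put $R=\sum I_j$. Apart from
direct sums and reparametrizations of time, our Hamiltonians equal
$\mu R+\mathrm{const}$ at infinity, with irrational slope $\mu>0$.
``Orbit'' means one-periodic orbit. We write $HF^{[a,b)}(H)$ and
$HF^{<b}(H)$ for the filtered Floer homology, graded so that the minimum
of a $C^2$-small function has degree $n$. Degenerate Hamiltonians are
slightly perturbed, and the ends of action windows are tacitly moved off
the action spectra, which are closed and nowhere dense. We need the
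following standard facts, see \cite{FH,FHW,BPS,S,FS}.

\begin{itemize}
\item[(F1)] For $H\le G$ there are functorial continuation maps
$HF^{[a,b)}(H)\to HF^{[a,b)}(G)$, commuting with the natural maps that
raise $a$ and $b$. They count solutions of $u_s=J(u_t-X_{H_s})$, with
$H_s$ increasing from $H$ to $G$. Along a solution the action drops by at
least the energy. The map is an isomorphism if the slope is fixed and
$a,b$ are critical values of no $\cA_{H_s}$.
\item[(F2)] $HF^{[a,b)}(H)=HF^{[a+c,b+c)}(H-c)$. The groups are unchanged
by reparametrizing time, and by compactly supported deformations of the
Hamiltonian path with fixed ends.
\item[(F3)] If $\inf H>-b$, choose $c<b$ and a small $\mu$ with
$\mu R-c\le H$. The only orbit of $\mu R-c$ continues to the \emph{unit}
$1\in HF_n^{<b}(H)$. Its image in $HF^{[a,b)}(H)$ is also denoted by $1$.
Continuation maps preserve units.
\item[(F4)] There is a pair-of-pants product
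$HF^{<a}(H)\otimes HF^{<b}(G)\to HF^{<a+b}(H\#G)$, where $\#$ is
concatenation. It commutes with the maps in (F1). For $G\ge0$,
multiplication by the unit of $G$ is the continuation map.
\end{itemize}

Let $K$ be compactly supported and generate $\phi$. Let $A\ge0$ be a
convex function of $R$, of slope less than $\frac12$, vanishing on a ball
containing $\supp K$. Then $HF(K+A)=\Z_2$, and $c(K)$ denotes the infimum
of those $c$ for which the generator comes from $HF^{<c}(K+A)$. If
$\bar K$ generates the inverse flow, the spectral norm is
$\gamma(\phi)=c(K)+c(\bar K)$, and $0\le\gamma(\phi)\le E(\phi)$.

\subsection{The capacity $c_{FH}$.}
For a bounded domain $V$, the symplectic homology $S^{[0,b)}(V)$ is the
direct limit of $HF^{[0,b)}(G)$ over nondegenerate $G$ that are negative on
$\bar V$. The units define a class in it, and $c_{FH}(V)$ is the infimum of
those $b$ for which this class vanishes, \cite{He,D}. For a compact set one
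takes the infimum over its neighborhoods. Thus, for $X$ compact and
connected,
\begin{equation}\label{cap}
\begin{split}
c_{FH}(X)=\sup\{b>0\mid{}&1\ne0\text{ in }HF^{[0,b)}(G)\text{ for all }G\\
&\text{with }\inf G>-b\text{ and }G|_X<0\}.
\end{split}
\end{equation}
The capacity is monotone and symplectically invariant, and the ball
$\{R\le a\}$ has capacity $a$.

Let $\cH(X)$ be the set of autonomous $H\ge0$ that vanish near $X$. The
next lemma says that the lower end of the window does not matter. Powers
of a class are used in a similar way in \cite{MSV}.

\begin{lm}\label{window}
Let $a<0<b$.
\begin{enumerate}
\item If $b<c_{FH}(X)$, then $1\ne0$ in $HF^{[a,b)}(H)$ for all
$H\in\cH(X)$.
\item If $1\ne0$ in $HF^{[a,b)}(H)$ for all $H\in\cH(X)$, then
$b\le c_{FH}(X)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For small $\epsilon>0$, the group
$HF^{[a,b)}(H)=HF^{[a+\epsilon,b+\epsilon)}(H-\epsilon)$ maps to
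$HF^{[0,b+\epsilon)}(H-\epsilon)$, where the unit is nonzero by
\eqref{cap}.

(2) Suppose $b>c_{FH}(X)$. For some $G$ as in \eqref{cap} and some
$\delta>0$, the unit of $HF^{<b}(G)$ comes from $HF^{<-\delta}(G)$. Choose
$H\in\cH(X)$ with $H\ge G$. Then there is $\zeta\in HF^{<-\delta}(H)$ with
$\zeta=1$ in $HF^{<b}(H)$. Multiplying this by
$\zeta^i\in HF^{<-i\delta}(iH)$, we see that $\zeta^i$ and $\zeta^{i+1}$
have the same image in $HF^{<b}((i+1)H)$. Hence $1=\zeta^j$ in
$HF^{<b}(jH)$ for all $j$. If $-j\delta<a$, the unit of $jH\in\cH(X)$
vanishes in the window $[a,b)$.
\end{proof}

\subsection{Lower bounds.}
The next lemma is essentially known, compare \cite{He,A} for (1) and
\cite{FHW} for (2).

\begin{lm}\label{basic}
\begin{enumerate}
\item If $\Lambda$ is a closed connected Lagrangian submanifold and the
periods of $\lambda|_\Lambda$ lie in $\tau\Z$, then
$c_{FH}(\Lambda)\ge\tau$.
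\item $c_{FH}(X_1\times X_2)\ge\min\{c_{FH}(X_1),c_{FH}(X_2)\}$.
\end{enumerate}
\end{lm}

\begin{proof}
The unit is nonzero in $HF^{[0,b)}(G)$ if and only if some linear
functional $\xi$ on the Floer complex vanishes on orbits of negative
action, vanishes on boundaries of chains of action less than $b$, and
takes the value $1$ on the unit cycle.

(1) Let $b<\tau$, let $G$ be as in \eqref{cap}, and fix a generic
$p\in\Lambda$. For an orbit $x$ with $\cA_G(x)<b$, consider the Floer
half-cylinders $u\colon(-\infty,0]\times S^1\to\C^n$ asymptotic to $x$
such that $u(0,\cdot)$ is a contractible loop in $\Lambda$ and $u(0,0)=p$.
They form a manifold of dimension $\deg x-n$. Their energy is
$\cA_G(x)+\int G(t,u(0,t))\,dt<\cA_G(x)$. So none exist if $\cA_G(x)<0$,
and no disc can bubble off, since a nonconstant disc has area at least
$\tau$. Let $\xi(x)$ be their number when $\deg x=n$, and $0$ otherwise.
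The one-dimensional spaces give $\xi\circ\partial=0$ below $b$. By gluing,
$\xi(1)$ counts discs with a Hamiltonian term increasing from a constant
$-c>-b$ to $G$. Deforming $G$ linearly to $-c$ keeps the energy below $b$.
At the end we count holomorphic discs of zero area through $p$. There is
exactly one and it is regular, so $\xi(1)=1$.

(2) Let $b$ be less than the minimum. Each $G$ as in \eqref{cap} lies
below some $G_1\oplus G_2$ with $G_i|_{X_i}<0$ and $\inf G_i>-b/2$. The
Floer complex of $G_1\oplus G_2$ is the tensor product of those of the
$G_i$, see \cite{FHW}, and so is its unit cycle. Let $\xi_i$ be
functionals for $G_i$ as above. Then $\xi_1\otimes\xi_2$ is one for
$G_1\oplus G_2$. Indeed, if $x_1\otimes x_2$ has negative action, so has
one of its factors. If it has action less than $b$ and $\xi_2(x_2)\ne0$,
then $x_1$ has action less than $b$, so $\xi_1(\partial x_1)=0$; the same
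holds with the factors exchanged.
\end{proof}

The following Mayer--Vietoris argument is that of U.~Varolgunes, \cite{V},
transferred to $\C^n$.

\begin{lm}\label{mv}
Let $A\ge0$ and $a<0<b$ satisfy $\dim HF_n^{[a,b)}(A)\le1$. Let
$F_\pm\ge0$ be compactly supported and vanish to infinite order at their
zeros, and put $H_{ij}=A+iF_++jF_-$ for $i,j\in\{0,1\}$. Assume that no
orbit of any $H_{ij}$ meets both $\supp F_+$ and $\supp F_-$. If the unit
is nonzero in $HF^{[a,b)}$ for $H_{10}$ and for $H_{01}$, then it is
nonzero for $H_{11}$.
\end{lm}

\begin{proof}
Add the same small generic perturbation to all four Hamiltonians. They
become nondegenerate, and by compactness the assumption on orbits
persists. Increasing $i$ and $j$ from $0$ to $1$ gives a square of
continuation maps, which commutes up to a chain homotopy. To achieve
regularity we perturb $J$ away from the orbits, and the homotopies only
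where they are strictly increasing. This suffices, because at an orbit
along which $F_\pm$ vanishes the linearized equation does not depend on
$s$, so the constant solution is regular.

The total complex $\bigoplus CF(H_{ij})$ of the square is filtered by the
action. The part of its differential that preserves the action counts only
these constant solutions, so it splits over the loops $x$. Each $x$ misses
one of the supports, say $\supp F_-$. Then $x$ is an orbit of $H_{i0}$ if
and only if it is one of $H_{i1}$, and the constant solutions match these
generators. So the summand of $x$ is the cone of an isomorphism. Hence the
total complex is acyclic in every window, and
$$HF^{[a,b)}(A)\to HF^{[a,b)}(H_{10})\oplus HF^{[a,b)}(H_{01})
\to HF^{[a,b)}(H_{11})$$
is exact. In degree $n$ the image of the first map is $\{0,(1,1)\}$. It
does not contain $(1,0)$, so the unit of $H_{11}$ is nonzero.
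\end{proof}

We shall apply this with $A$ a convex function of $R$ whose zero set is a
ball or a shell. Its nonconstant orbits lie where $A'=j\in\Z\setminus\{0\}$
and have action $jR-A(R)=\max_{R'}(jR'-A(R'))$. Suppose that the only
orbits with action in $[a,b]$ are the zeros of $A$. Then
$\dim HF_n^{[a,b)}(A)\le1$, because a small Morse perturbation with a
single local minimum has a single generator of degree $n$ in this window.

\begin{lm}\label{bdry}
If the closed connected hypersurface $N$ bounds the compact domain $U$,
then $c_{FH}(N)\ge c_{FH}(U)$.
\end{lm}

\begin{proof}
Let $b<c_{FH}(U)$, $a=-1$ and $H\in\cH(N)$. Pick a closed ball $D$,
disjoint from $U$, of capacity greater than $b$. Let $A\ge0$ be a convex
function of $R$ whose zero set is a ball containing $U\cup D$ in its
interior, with $A\ge H$ at infinity. Its nonconstant orbits have action
greater than $b$. Choose $F_-$ supported in the interior of $U$ and $F_+$
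supported outside $U$ with $A+F_++F_-\ge H$. No orbit crosses $N$, since
all these functions vanish near $N$. We have $A+F_+\in\cH(U)$ and
$A+F_-\in\cH(D)$. By Lemmas \ref{window}(1) and \ref{mv}, the unit of
$A+F_++F_-$ is nonzero in $[a,b)$, and hence so is that of $H$. Now apply
Lemma~\ref{window}(2).
\end{proof}

\section{Proof of Theorem \ref{A}.}\label{pa}

\subsection{The case $n\ge3$.}
Write $z\in\C^3$ as $u+iv$ with $u,v\in\R^3$, and put
$$R=\pi|z|^2,\qquad M=2\pi\,u\times v,\qquad
q=\pi(z_1^2+z_2^2+z_3^2).$$
Then $|q|^2=R^2-|M|^2$. The component $M_j$ generates the rotation of $u$
and $v$ about the $j$-th axis. Where $M\ne0$, the function $|M|$ generates
the rotation about $M(z)$. These flows have period one and preserve $q$.
The functions $R$, $|M|$, $M_3$ Poisson commute. Fix $0<r<\frac1{16}$ and
let
$$X=\{R=1,\ |M|=r\},\qquad T=X\cap\{M_3=0\}.$$

A point of $X$ can be multiplied by a phase so that $q>0$. Then $u\perp v$,
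and $|u|>|v|>0$ are determined by $r$. So $X$ is one orbit of
$S^1\times SO(3)$, with finite stabilizer. The rotations taking a given
nonzero vector into the plane $e_3^\perp$ form a connected set, so $T$ is
connected. On $T$ the axes $M(z)$ and $e_3$ are orthogonal, so the flows of
$R$, $|M|$, $M_3$ are independent there. Thus $T$ is a Lagrangian torus. It
is the Hopf lift of a torus near $\R P^2\subset\C P^2$ studied in
\cite{W,TV}, a relative of the nondisplaceable torus in $T^*S^2$ of
\cite{AF1}.

Let $f(R,|M|^2)\in[0,1]$ be a cutoff function equal to $1$ on
$Y=\{|R-1|<r,\ |M|<2r\}$ and supported in $\{|R-1|\le2r,\ |M|\le3r\}$. Put
$$K=f\cdot\Big(\frac{M_1}2+\frac{R-1}4\Big),\qquad\text{so that }|K|\le2r.$$
The flow of $K$ preserves $R$ and $|M|$. On $Y$ its time-one map is
$\phi(z)=i(z_1,-z_2,-z_3)$, whence
\begin{equation}\label{flip}
M_3\circ\phi=-M_3,\qquad q\circ\phi=-q\qquad\text{on }Y.
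\end{equation}

\begin{lm}\label{heavy}
$c_{FH}(X)\ge\frac14$ and $c_{FH}(T)\ge\frac14-4r$.
\end{lm}

\begin{proof}
The set $X$ separates two Lagrangian submanifolds of the sphere $\{R=1\}$.
The first is
$$\Lambda_0=\{R=1,\ M=0\}=\{e^{it}u\mid u\in\R^3,\ \pi|u|^2=1\},$$
whose periods lie in $\frac12\Z$. For the second, use the unitary
coordinates $w_{1,2}=(z_1\pm iz_2)/\sqrt2$, $w_3=z_3$, in which
$q=\pi(2w_1w_2+w_3^2)$. Let $\Lambda_1$ be the product of the circles of
areas $\frac12,\frac14,\frac14$ in these coordinates. On $\Lambda_1$ we
have $|q|\le\frac1{\sqrt2}+\frac14$, so $|M|>\frac14>r$. By
Lemma~\ref{basic}, both $\Lambda_i$ have capacity at least $\frac14$.

Let $H\in\cH(X)$, $a=-\frac14$ and $0<b<\frac14$. For some
$\delta\in(0,r/2)$, the function $H$ vanishes on
$$D_\delta=\{|R-1|\le\delta,\ \big||M|-r\big|\le\delta\}.$$
Choose a convex function $A(R)\ge0$ that vanishes near $R=1$, satisfies
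$A\ge H$ where $|R-1|\ge\delta$, and has a constant irrational slope less
than $-1$ for $R\le\frac12$. Apart from its zeros, its orbits have action
at most $-\frac12$ or at least $1$. Choose functions $F_\pm$ of $R$ and
$|M|^2$, supported in $\{\pm(|M|-r)>0\}$, with $A+F_++F_-\ge H$. All the
flows preserve $|M|$, so no orbit meets both supports. Moreover
$A+F_+\in\cH(\Lambda_0)$ and $A+F_-\in\cH(\Lambda_1)$. Lemmas \ref{mv} and
\ref{window} give $c_{FH}(X)\ge\frac14$.

For the second claim we adapt the usual proof of the energy--capacity
inequality. Let $H'\in\cH(T)$. It vanishes on
$D_\delta\cap\{|M_3|\le\delta\}$ for some $\delta\in(0,r/2)$. Hence
$H'\le H+F$, where $H\in\cH(X)$ is a function of $R$ and $|M|^2$, and
$F\ge0$ is a function of $R$, $|M|^2$, $M_3$ with compact support in
$Y\cap\{M_3\ne0\}$. For $s\in[0,1]$ put
$$G_s=\chi_1(t)K+\chi_2(t)(H+sF),$$
where $\chi_1,\chi_2\ge0$ have integral one and are supported in
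$(0,\frac12)$ and $(\frac12,1)$ respectively. The flow of $G_s$ preserves
$Y$. On $Y$ its first half reverses $M_3$, by \eqref{flip}, and its second
half preserves $M_3$. So the second half of an orbit in $Y$ lies in
$\{M_3=0\}$, away from $\supp F$. Therefore the orbits of $G_s$ and their
actions do not depend on $s$.

Let $a=-5r$ and $0<b<\frac14-4r$. Since $|K|\le2r$, (F1) and (F2) give maps
$$HF^{[a,b)}(H+sF)\to HF^{[a+2r,b+2r)}(G_s)\to HF^{[a+4r,b+4r)}(H+sF)$$
preserving units. For $s=0$ the unit on the right is nonzero by
Lemma~\ref{window}(1), hence so is the unit in the middle. By (F1),
continuation from $G_0$ to $G_1$ is an isomorphism, so the unit in the
middle is nonzero for $s=1$ too. Thus $1\ne0$ in $HF^{[a,b)}(H+F)$, and
hence in $HF^{[a,b)}(H')$. Lemma~\ref{window}(2) completes the proof.
\end{proof}

We now construct $N$. On $\C^n=\C^3\times\C^{n-3}$ put
$$J_1=M_3,\quad J_2=R-1,\quad J_3=|M|-r,\quad J_j=I_j-1\ \ (j\ge4),$$
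where $R$, $M$, $q$ still refer to the first factor. The common zero set is
the torus $\hat T=T\times(S^1)^{n-3}$, and $c_{FH}(\hat T)\ge\frac14-4r$ by
Lemmas \ref{basic} and \ref{heavy}. Near $\hat T$ the $J_j$ are
independent, commute and have periodic flows. By the action--angle theorem
there are closed one-forms $\vartheta_j$ near $\hat T$ with
$\omega_0=\sum dJ_j\wedge\vartheta_j$ and
$\vartheta_i(X_{J_j})=\delta_{ij}$. Let $d=n-k+1\ge2$ and, for small $p>0$,
$$N=\{(J_1-p)^2+J_2^2+\dots+J_d^2=p^2,\quad J_{d+1}=\dots=J_n=0\}.$$
This is a coisotropic submanifold of codimension $k$, diffeomorphic to
$T^n\times S^{n-k}$. Its leaves are spanned by
$$V=(J_1-p)X_{J_1}+\sum_{j=2}^dJ_jX_{J_j}\qquad\text{and}\qquad
X_{J_j},\ j>d.$$
The form $\alpha=(J_1-p)\vartheta_1+\sum_{j\ge2}J_j\vartheta_j$ is a
primitive of $\omega_0$. On $N$ we have $\alpha(V)=p^2$ and, for $j>d$,
$\alpha(X_{J_j})=0=\vartheta_j(V)$. So the $k$ primitives $\alpha$ and
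$\alpha+\vartheta_j$, $j>d$, make $N$ a $k$-contact submanifold. Note that
$N\cap\{J_1=0\}=\hat T$.

Multiply $K$ by a cutoff function on $\C^{n-3}$ equal to $1$ near
$(S^1)^{n-3}$, and call the time-one map $\phi$ again. Then \eqref{flip}
holds on $N$, and
$$E(\phi)\le4r,\qquad c_{FH}(N)\ge c_{FH}(\hat T)\ge\tfrac14-4r.$$
Suppose that $\phi(x)\in\mathcal L_xN$. As $J_1$ is constant on leaves,
\eqref{flip} gives $J_1(x)=0$, so the leaf lies in $\hat T$. There
$V=-pX_{J_1}$, so the leaf is spanned by vector fields $X_{J_j}$ with
$j\ne2$. All of them preserve $q$. But $q(\phi(x))=-q(x)$ and
$|q(x)|^2=1-r^2>0$, a contradiction. Taking $r$ small proves (1).

\subsection{The case $n=2$.}
Fix a small $\delta>0$. In the half-plane $\{(I_1,I_2)\mid I_2\ge0\}$
consider
$$\Delta=\{I_1\ge\delta,\ I_1+I_2\le1\},\qquad
O=\{I_1>0,\ I_1+I_2<1+\delta\}\setminus\Delta.$$
Use polar coordinates $(\varrho,\psi)$, $\psi\in[0,\pi]$, centered at
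$(\frac12,0)$. Each ray meets $O$ in an open interval, so $O$ contains the
graph $\varrho=g(\psi)$ of a smooth function on $[0,\pi]$. The diagonal
$\{I_1=I_2\}$ is a graph $\varrho=g_0(\psi)$ over $(\frac\pi4,\pi]$. Let
$\chi(\psi)\in[0,1]$ equal $1$ near the compact set $\{g=g_0\}$ and be
supported where the graph of $g_0$ lies in $O$. Then the graph of
$\tilde g=(1-\chi)g+\chi g_0$ lies in $O$. Since
$\tilde g-g_0=(1-\chi)(g-g_0)$, this graph meets the diagonal only where
$\chi=1$, and it is tangent to the diagonal at all such points.

Regard $\Psi=\varrho/\tilde g(\psi)$ as a function of $z\in\C^2$ and let
$N=\{\Psi=1\}\subset\{z_1\ne0\}$. The form
$\alpha=\lambda-\frac1{4\pi}d\arg z_1$ is a primitive of $\omega_0$, and by
Euler's identity
$$\alpha(X_\Psi)=(I_1-\tfrac12)\,\partial_{I_1}\Psi
+I_2\,\partial_{I_2}\Psi=1\qquad\text{on }N.$$
So $N\cong S^1\times S^2$ is a smooth hypersurface of contact type. It
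bounds a domain containing $\{(I_1,I_2)\in\Delta\}$. This set contains
symplectic images of closed balls of every capacity less than $1-\delta$,
by \cite{T}, and the embeddings can be taken to be restrictions of
symplectomorphisms of $\C^2$, by \cite{EH2}. Lemma~\ref{bdry} gives
$c_{FH}(N)\ge1-\delta$.

Let $\phi$ be generated by $\frac\pi4|z_1-z_2|^2+\delta R$, multiplied by a
cutoff function of $R$ that equals $1$ for $R\le1+\delta$ and $0$ for
$R\ge1+2\delta$. Then
$$E(\phi)\le(\tfrac12+\delta)(1+2\delta),\qquad
\phi(z_1,z_2)=e^{2\pi i\delta}(z_2,z_1)\ \text{ on }N.$$
Both $I_1$ and $I_2$ are constant on leaves, so a leafwise intersection
satisfies $I_1=I_2>0$. By the tangency, its leaf is an orbit of the flow of
$I_1-I_2$, which preserves $z_1z_2\ne0$. But $\phi$ multiplies $z_1z_2$ by
$e^{4\pi i\delta}\ne1$. So there is no leafwise intersection, and taking
$\delta$ small proves (2). \qed

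\section{Proof of Theorem \ref{B}.}\label{pb}

Assume that $\gamma(\phi)<c_{FH}(N)$ and that $\phi$ has no leafwise
intersection. Then $\Fix\phi$ misses $N$, and after shrinking $\cU$ it
misses $\bar\cU$. Generate $\phi$ by a Hamiltonian $K$ supported in
$t\in(\frac13,\frac23)$, with flow $\phi^t$. Let $\chi\ge0$ be supported in
$(0,\frac13)$ with integral one. Take $A$ as in the definition of $\gamma$,
vanishing on the $1$-neighborhood of a ball that contains
$\cU\cup\supp K$.

For $C>0$ and small $r>0$, let $H=H_r\in[0,C]$ be a function of $|y|^2$
that vanishes near $N$ and equals $C$ outside $\cU_r=\{|y|\le r\}$. Put
$$G_\rho=\rho\chi(t)H+K+A,\qquad\rho\in[0,1].$$
For a loop $x$ we write $v=\dot x-X_{G_\rho}(x)$, and $\|\cdot\|$ is the
norm of $L^2(S^1)$.

\begin{lm}\label{traj}
There are $a,C>0$ such that for each small $r$ the continuation equation
$u_s=i(u_t-X_{G_{\rho(s)}})$ from $G_0$ to $G_1$ has a solution with the
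following properties. Its energy $\int\|u_s\|^2ds$ is at most $2a$. Along
some sequences $s\to\mp\infty$ it converges smoothly to orbits $x_-$ of
$G_0$ and $x_+$ of $G_1$. Finally, $|\cA_{G_1}(x_+)|\le a$ and
$x_+([0,\frac13])\subset\cU_r$.
\end{lm}

\begin{proof}
Choose $b_1>c(K)$ and $b_2>c(\bar K)$ with $b=b_1+b_2<c_{FH}(N)$, and put
$a=|b_1|+|b_2|+1$. Let $\zeta\in HF^{<b_1}(K+A)$ and
$\bar\zeta\in HF^{<b_2}(\bar K+A)$ represent the generators. Their product
is the unit of $HF^{<b}(2A)=\Z_2$. Let $\zeta'\in HF^{<b_1}(G_1)$ be the
continuation of $\zeta$. By (F2) and (F4), $\zeta'\bar\zeta$ is the unit of
$HF^{<b}(H+2A)$. If $\zeta'$ came from $HF^{<-a}(G_1)$, this unit would
vanish in the window $[-1,b)$. As $H+2A\in\cH(N)$, that contradicts
Lemma~\ref{window}(1).

So continuation from $G_0$ to $G_1$ is nonzero in the window $[-a,b_1)$.
For regular data approximating ours there are therefore solutions whose
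action stays in $[-a,a]$. By the maximum principle and Floer compactness, a
subsequence converges locally to a bounded solution $u$ with the same
property. Its energy is at most $2a$, so the limits $x_\pm$ exist. If
$x_+([0,\frac13])$ misses the invariant set $\cU_r$, then $x_+$ is an orbit
of $G_0$ and $\cA_{G_1}(x_+)=\cA_{G_0}(x_+)-C$. The spectrum of $G_0$ is
bounded, so this is impossible once $C$ is large.
\end{proof}

Fix these $a$ and $C$. With $\eta=\partial H/\partial y\,(x_+(0))\in\R^k$
we have
\begin{equation}\label{arcs}
x_+(0)\in\cU_r,\qquad\phi\big(\Phi^\eta(x_+(0))\big)=x_+(0).
\end{equation}
If $\eta$ stays bounded as $r\to0$, a limit point of
$\Phi^\eta(x_+(0))$ is a leafwise intersection, and we have the desired
contradiction. It remains to bound $\eta$. Below, all constants are
independent of $r$ and $\rho$.

Fix $j$. Let $B$ be $\theta_j$ multiplied by a fixed cutoff function that
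is compactly supported in $\cU$ and equals $1$ near $N$. For small $r$ we
have $dB=0$ on $\cU_r$. The form $\phi_*B-B$ has compact support disjoint
from $\Fix\phi$. Since $\phi$ has no winding, it is exact near
$Z=N\cap\phi(N)$. Hence
\begin{equation}\label{split}
\phi_*B-B=dg+\sigma,\qquad\supp\sigma\cap(Z\cup\Fix\phi)=\emptyset,
\end{equation}
with $g$ compactly supported in $\cU$.

\begin{lm}\label{gap}
There is $\hbar>0$ such that, for $r\le\hbar$ and all $\rho$, every loop
$x$ with $x([\frac23,1])\cap\supp\sigma\ne\emptyset$ satisfies
$\|v\|\ge\hbar$.
\end{lm}

\begin{proof}
Otherwise there are such loops $x_i$ with $r_i\to0$ and $\|v_i\|\to0$. For
large $i$ they stay in the region where $A=0$. After passing to a
subsequence, $x_i|_{[2/3,1]}$ converges uniformly to a point
$p\in\supp\sigma$. So $x_i(0)\to p$, and $x_i(\frac13)\to\phi^{-1}(p)$ by
Gronwall's inequality.

If $x_i([0,\frac13])$ misses $\cU_{r_i}$ for infinitely many $i$, then
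$\dot x_i=v_i$ on $[0,\frac13]$ for these $i$, and $p\in\Fix\phi$. In the
remaining case, fix a function $w(|y|^2)$, compactly supported in $\cU$,
with $w^{-1}(1)=N$. As $dw(X_H)=0$, the oscillation of $w(x_i)$ on
$[0,\frac13]$ tends to zero. Since this arc meets $\cU_{r_i}$, we get
$w(p)=w(\phi^{-1}(p))=1$, that is, $p\in Z$. Both conclusions contradict
\eqref{split}.
\end{proof}

Let $\kappa(t)$ equal $1$ near $[0,\frac23]$ and $0$ near $t=1$. Define a
smooth loop of one-forms by
$$B_t=\phi^t_*B\ \text{ for }t\le\tfrac23,\qquad
B_t=B+\kappa(t)(\phi_*B-B)\ \text{ for }t\ge\tfrac23.$$
It satisfies $\partial_tB_t+L_{X_K}B_t=\kappa'(t)(dg+\sigma)$. Consider the
functional
$$\ell(x)=\int_0^1\big(B_t(\dot x-X_K)+\kappa'(t)g(x)\big)\,dt,$$
which does not involve $H$. By Cartan's formula, its variation in the
direction $\xi$ is
$$d\ell(x)\xi=\int_0^1\big(dB_t(\xi,\dot x-X_K)-\kappa'(t)\sigma(\xi)\big)\,dt.$$
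The form $dB_t$ vanishes wherever $\chi X_H$ or $X_A$ does not, so we may
replace $\dot x-X_K$ by $v$ in the last formula. Along $u$ we have
$|v|=|u_s|$. By Lemma~\ref{gap}, the term containing $\sigma$ is zero
unless $\|u_s\|\ge\hbar$. Therefore
$$\Big|\frac d{ds}\ell(u(s,\cdot))\Big|\le
\mathrm{const}\cdot(1+\hbar^{-1})\,\|u_s\|^2.$$
The energy of $u$ is at most $2a$, and $\ell$ is bounded on the compact set
of orbits of $G_0$. So
$$\ell(x_+)=\int_0^{1/3}\theta_j(\dot x_+)\,dt-g(x_+(0))$$
is bounded. The integral $\int_0^{1/3}\lambda(\dot x_+)\,dt$ is bounded as
well, since it differs from $\cA_{G_1}(x_+)$ by a value of $H$ and by the
action of a trajectory of $K$. Adding the two and using Lemma~\ref{bolle},
we find that
$$\int_0^{1/3}\lambda_j(\dot x_+)\,dt=\eta_j+\sum_iy_i\eta_i$$
is bounded for each $j$. As $|y|\le r$ is small, $\eta$ is bounded. \qed

\section{Proof of Theorem \ref{C}.}\label{pc}

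Here $N$ is a product of circles and the boundary of an ellipsoid, so
$\gamma(\phi)<c_{FH}(N)$ by Lemmas \ref{basic} and \ref{bdry}. Suppose
there is no leafwise intersection. We keep the setting of
Section~\ref{pb}, but use the commuting functions
$$y_j=I_j-c_j\ \ (j<k),\qquad y_k=Q-c,\qquad Q=\sum_{j\ge k}\nu_jI_j.$$
Lemma~\ref{traj} and \eqref{arcs} did not use the winding hypothesis and
remain valid. The maps $\Phi^\eta$ are now unitary and depend on
$\eta_1,\dots,\eta_{k-1}$ only modulo $1$. So it suffices to bound
$\eta_k$.

Let $\beta=\lambda'/Q$, where $\lambda'$ is the part of $\lambda$ in the
variables $z_k,\dots,z_n$. This form is invariant under $\Phi^\eta$ and
satisfies $\beta(X_{y_j})=\delta_{jk}$, so $d\beta(X_{y_j},\cdot)=0$. Let
$B$ be $\beta$ cut off as before. Let $\kappa$ be a function on $S^1$ that
equals $1$ on $\supp\chi$ and $0$ on $[\frac13,\frac23]$, and put
$\ell(x)=\int\kappa(t)B(\dot x)\,dt$. Then $\ell(x_-)=0$ and
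$\ell(x_+)=\eta_k$. Also
$d\ell(x)\xi=\int(\kappa\,dB(\xi,v)-\kappa'B(\xi))\,dt$, whence
\begin{equation}\label{slow}
\Big|\frac d{ds}\ell(u(s,\cdot))\Big|\le
\mathrm{const}\cdot(\|u_s\|^2+\|u_s\|).
\end{equation}

Call $\tau\in\R$ an $\hbar$-period if $|\tau|\ge1$ and
$|e^{2\pi i\nu_j\tau}-1|<\hbar$ for all $j\ge k$. We claim that for some
$\hbar>0$ the following holds: if $r\le\hbar$ and $\ell(x)$ is within
$\hbar$ of an $\hbar$-period, then $\|v\|\ge\hbar$.

If not, take counterexamples $x_i$ for a sequence $\hbar_i\to0$, and put
$$\eta^i(t)=\int_0^t\rho_i\,\chi\,
\frac{\partial H_{r_i}}{\partial y}(x_i)\,dt'\in\R^k.$$
Then $\eta^i_k(\frac13)=\ell(x_i)+O(\|v_i\|)$, which is nonzero for large
$i$. So $x_i([0,\frac13])$ meets $\cU_{r_i}$. As in the proof of
Lemma~\ref{gap}, along a subsequence $x_i(0)\to p\in N$ and
$x_i(\frac13)\to\phi^{-1}(p)$. Since $\Phi^\eta$ is unitary, the curve
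$\Phi^{-\eta^i(t)}x_i(t)$ has speed $|v_i|$ on $[0,\frac13]$. Hence
$x_i(\frac13)-\Phi^{\eta^i(1/3)}x_i(0)\to0$. But $\Phi^{\eta^i(1/3)}$ tends
to the identity on $z_k,\dots,z_n$, and it only rotates the other
coordinates. Thus $\phi^{-1}(p)\in\mathcal L_pN$, contrary to our
assumption. This proves the claim.

By the claim and \eqref{slow}, $u$ spends a fixed positive amount of energy
each time $\ell(u(s,\cdot))$ crosses an interval $(\tau-\hbar,\tau+\hbar)$
around an $\hbar$-period. By Dirichlet's approximation theorem, the
$\hbar$-periods are unbounded in both directions. The energy of $u$ is at
most $2a$, so $\eta_k=\ell(x_+)$ is bounded independently of $r$. Letting
$r\to0$ in \eqref{arcs} gives a leafwise intersection, a contradiction.
\qed

\end{document}
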